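\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\ol}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Mloc}[1]{M_{\text{\rm loc}}({#1})}
\newcommand{\mloc}{\Mloc{A}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title{Thin ideals and the second local multiplier algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the separable stable $C^*$-algebras $A$ which satisfy
$\Mloc{\mloc}=\mloc$, the equality proposed by Pedersen in 1978, and the
separable $C^*$-algebras whose local multiplier algebra is injective.
\end{abstract}

\maketitle

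\section{Introduction}\label{sec:intro}

All ideals in this paper are closed and two-sided. The multiplier algebras
$M(I)$ of the essential ideals $I$ of a $C^*$-algebra $A$ form a directed
system, whose limit is the local multiplier algebra $\mloc$. Pedersen
\cite{ped} introduced it in order to implement derivations, and he asked whether
\begin{equation}\label{P}
\Mloc{\mloc}=\mloc.\tag{P}
\end{equation}
This is so if $A$ is simple, or if $\mloc$ is simple or an $AW^*$-algebra
\cite{AM2}. Somerset \cite{somer} proved (P) for unital separable $A$ such that
$\Prim(A)$ contains a dense $G_\delta$ of closed points. Ara and Mathieu
\cite{AM3} gave the first counterexamples, which are primitive $AF$-algebras.
Type~I examples, among them $C[0,1]\otimes\K$, followed in \cite{AFM} and
\cite{AM4}; here $\K$ denotes the compact operators on $\ell^2$. Two problems
have remained.
\begin{enumerate}
\item Which separable $C^*$-algebras satisfy (P)? \cite{AM5}
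\item For which $A$ is $\mloc$ the injective envelope of $A$? \cite{FP}
\end{enumerate}
In \cite{AM5}, Ara and Mathieu extended Somerset's theorem to quasi-central
algebras and gave conditions under which (P) fails. This work keeps the
assumption of a dense $G_\delta$ of closed points, which excludes every
primitive algebra that is not simple.

We solve Problem~(1) for stable algebras, with no assumption on the spectrum.
Call a primitive ideal of a $C^*$-algebra $D$ {\it thin\/} if it is essential
and, in addition, is either maximal or the kernel of a representation
generating a finite factor. Call $D$ {\it residually thin\/} if $D\ne0$ and its
thin ideals have zero intersection. Our main result reads as follows.

\begin{theor}\label{thm:main}
For a separable $C^*$-algebra $A$ the following are equivalent.
\begin{itemize}
\item[(a)] $A\otimes\K$ satisfies {\rm(P)}.
\item[(b)] Every separable $C^*$-algebra Morita equivalent to $A$ satisfies {\rm(P)}.
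\item[(c)] No hereditary $C^*$-subalgebra of $A$ is residually thin.
\end{itemize}
\end{theor}

The two kinds of thin ideals give two obstructions, and these operate without
stability. We say that a family of representations {\it separates\/} an ideal
if their common kernel meets it trivially.

\begin{theor}\label{thm:fail}
A separable $C^*$-algebra $A$ fails {\rm(P)} in each of the following cases.
\begin{itemize}
\item[(i)] There are $a\in A_+$ and a non-zero ideal $I_0\subseteq\ol{AaA}$
which, for every $\eps>0$, is separated by the factor representations $\pi$ of
$A$ such that $\ker\pi$ is essential and $\tau(\pi(a))<\eps\,\tau(1)$ for a
faithful normal semifinite trace $\tau$ on $\pi(A)''$.
\item[(ii)] There is a non-zero ideal $I_0$ whose essential maximal ideals with
non-unital quotient have zero intersection.
\end{itemize}
\end{theor}

For example, the full $C^*$-algebra of the free group on two generators fails
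(P). We also obtain the exact answer, stable or not, in the setting of
\cite{somer} and \cite{AM5}, and we solve Problem~(2) for separable algebras.

\begin{theor}\label{thm:closed}
Let $A$ be separable and let $\Prim(A)$ contain a dense $G_\delta$ of closed
points. Then {\rm(P)} holds if and only if the non-isolated closed points $t$
for which $A/t$ is non-unital form a nowhere dense set.
\end{theor}

\begin{cor}\label{cor:inj}
For separable $A$ the following are equivalent: $\mloc$ is the injective
envelope of $A$; $\mloc$ is an $AW^*$-algebra; $A$ has an essential ideal which
is a direct sum of copies of $\K$ and algebras $C_0(U,M_n)$.
\end{cor}

Problem~(1) is not settled here for arbitrary non-stable algebras. For these,
(c) is sufficient for (P) and the absence of (i) and (ii) is necessary.

The strategy is as follows. A multiplier $x$ of an essential ideal $J$ of
$\mloc$ becomes a local multiplier of $A$ upon multiplication by any element of
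$J$. In Section~\ref{sec:averages} we show that this persists for certain strict
integrals of elements of $J$, and that under (c) these integrals come close
enough to the identity to force $x\in\mloc$. In Section~\ref{sec:disc} we build
discontinuities which no element of $J$ detects. For (i) they are obtained by
excising a state dominated by a small multiple of a trace. For (ii) they come
from the unboundedness of triangular truncation, an idea we take from the work
of Johnson \cite{john}, Brown \cite{brown2} and Lin \cite{lin} on perturbations
and quasi-multipliers. Section~\ref{sec:appl} contains the applications. There
we also point out a gap in the argument of \cite{AM3}, which
Theorem~\ref{thm:fail} repairs.

\section{Local Multipliers}\label{sec:local}

Throughout, $A$ is separable, $B=\mloc$ and $N$ is the injective envelope of
$A$. We use the following standard facts; see \cite{AM2}, \cite{FP} and
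\cite{ham}. The algebra $N$ contains $B$ and $\Mloc B$, and the latter is the
closure of the union of the algebras
\[
M(J)=\{x\in N\mid xJ+Jx\subseteq J\},
\]
where $J$ runs through the essential ideals of $B$. Every non-zero ideal of $B$
meets $A$, and $J$ is essential in $B$ if and only if $J\cap A$ is essential in
$A$. Each ideal $I$ of $A$ has a support projection $c_I\in B$, which is central
in $N$ and equals $1$ if $I$ is essential. We have
\[
M(I)=\{y\in c_IN\mid yI+Iy\subseteq I\}\subseteq B,\qquad
\|c_Iy\|=\sup_{b\in I,\,\|b\|\le1}\|yb\|\quad(y\in N).
\]
Moreover $\Mloc I=c_IB$, so (P) passes from $A$ to its ideals.

A series $\sum y_j$ in $c_IN$ {\it converges $I$-strictly\/} if its partial sums
are bounded and $\sum y_jb$ and $\sum by_j$ converge in norm for all $b\in I$.
It then has a unique sum $y\in c_IN$ with $yb=\sum y_jb$ and $by=\sum by_j$.
To find $y$, represent $N$ on a Hilbert space $H$ and apply a conditional
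expectation $B(H)\to N$ to a weak cluster point of the partial sums.

For $y\in N$ put
\[
d_I(y)=\dist(c_Iy,M(I)).
\]
This seminorm decreases when $I$ shrinks, and multiplication on either side by
a contraction in $A$ or $M(I)$ does not increase it.

\begin{lem}\label{lem:local}
An element $y\in N$ lies in $B$ if and only if, for every $\eps>0$, every
non-zero ideal of $A$ contains a non-zero ideal $I$ with $d_I(y)<\eps$.
\end{lem}

\begin{proof}
Necessity is clear. For sufficiency take a maximal orthogonal family of non-zero
ideals $I_\lambda$ with $d_{I_\lambda}(y)<\eps$. Its sum $L$ is essential and
$M(L)=\prod M(I_\lambda)$, so $d_L(y)\le\eps$.
\end{proof}

\begin{lem}\label{lem:sum}
If $\sum y_j$ converges $I$-strictly to $y$, then $d_I(y)\le\sum d_I(y_j)$.
\end{lem}

\begin{proof}
If $y_j-\delta_j\in M(I)$ and $\sum\|\delta_j\|<\infty$, then $y-\sum\delta_j$
multiplies $I$ on both sides.
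\end{proof}

Since $\Prim(A)$ is second countable, every non-zero ideal $I_0$ has a
{\it test sequence}: a sequence of non-zero ideals $I_k\subseteq I_0$ such that
each non-zero ideal of $I_0$ contains some $I_k$. This plays the role of the
fundamental sequences of \cite{AM3}. Approximate units $(e_m)$ will always
consist of positive contractions with $e_{m+1}e_m=e_m$.

\section{Averages}\label{sec:averages}

In this section we show that condition (c) implies (P). The unit ball of the
multiplier algebra of a separable $C^*$-algebra is Polish in the strict
topology. A bounded strictly measurable function $F$ from a probability space
into such a multiplier algebra has an integral there, defined by the Bochner
integrals of $Fb$ and $bF$.

\begin{lem}\label{lem:integral}
Let $I$ be an ideal of $A$ and $\Omega=\prod_j\Omega_j$ a countable product of
finite probability spaces. Let $u_j\colon\Omega_j\to I$ be maps such that
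$u_\omega=\sum_ju_j(\omega_j)$ converges $I$-strictly, $\|u_\omega\|\le2$, and
$\omega\mapsto u_\omega$ is strictly continuous. Put
$g=\int u_\omega u_\omega^*\,d\omega\in M(I)$. If $x\in N$ is a contraction with
$xI\subseteq B$ and $xu_\omega\in B$ for all $\omega$, then $xg\in B$.
\end{lem}

\begin{proof}
Fix $0<\eps<1$ and a non-zero ideal $I_0\subseteq I$ with test sequence $(I_k)$.
The set
\[
Z_k=\{(\omega,\mu)\in\Omega\times M(I_k)\mid
\|\mu\|\le3,\ \|c_{I_k}xu_\omega-\mu\|\le\eps\}
\]
is closed for the strict topology, since the norm can be tested on $I_k$. Its
projection $S_k\subseteq\Omega$ is analytic, hence measurable, and the $S_k$
cover $\Omega$ by Lemma~\ref{lem:local}. Choose $k$ such that $S_k$ has positive
measure. By the Jankov--von Neumann theorem \cite[18.1, 21.10]{kech} there is a
measurable map $\mu$ on $S_k$ whose graph lies in $Z_k$.

By martingale convergence there is a cylinder, fixing the first $l$ coordinates,
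in which $S_k$ has conditional measure greater than $1-\eps$. Let $\omega'$ be
obtained from $\omega$ by replacing its first $l$ coordinates by those of the
cylinder. Then $S=\{\omega\mid\omega'\in S_k\}$ has measure greater than
$1-\eps$.

The element $x(u_\omega-u_{\omega'})$ lies in $B$ and depends only on the first
$l$ coordinates of $\omega$. Hence there are a non-zero ideal $I'\subseteq I_k$
and elements $\nu(\omega)\in M(I')$, depending only on these coordinates, with
$\|c_{I'}x(u_\omega-u_{\omega'})-\nu(\omega)\|\le\eps$. Testing on $I'$ we find
that
\[
\int_S\bigl(c_{I'}\mu(\omega')+\nu(\omega)\bigr)u_\omega^*\,d\omega\in M(I')
\]
is within $8\eps$ of $c_{I'}xg$. As $xg=c_Ixg$, Lemma~\ref{lem:local} applies.
\end{proof}

The next lemma is the only place where (c) is used.

\begin{lem}\label{lem:convex}
Suppose that $A$ satisfies {\rm(c)}, and let $a\in A_+$ have norm one. There is
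a non-zero ideal $I\subseteq\ol{AaA}$ with the following property. Given
$t\in A_+$ with $t-a^2\in I$, an essential ideal $L$ of $A$, $f\in I_+$ and
$\eta>0$, there are $z_1,\dots,z_n\in I$ of norm at most $2$ such that
\[
\dist\Bigl(f-\frac1n\sum_{i=1}^nf^{1/2}z_itz_i^*f^{1/2},\ I\cap L\Bigr)<\eta.
\]
\end{lem}

\begin{proof}
Put $a'=(a^2-\frac12)_+$ and $D=\ol{a'Aa'}$. By (c), the intersection of the
thin ideals of $D$ is non-zero; let $I$ be the ideal of $A$ which it generates.
If $\pi$ is a factor representation of $A$ with essential kernel and
$\pi(I)\ne0$, then $D\cap\ker\pi$ is an essential primitive ideal of $D$ which
is not thin. Thus
\begin{equation}\label{eq:large}
\pi(D)\text{ is not simple, and the range projection of }\pi(a')
\text{ is infinite.}\tag{3.1}
\end{equation}

Let $\pi$ be a representation of $A$ on a separable Hilbert space which vanishes
on $L$ and is non-degenerate on $I$. Let $p$ be the spectral projection of
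$\pi(t)$ for $(\frac14,\infty)$. We claim that $p$ is equivalent to $1$ in
$\pi(A)''=\pi(I)''$. By central decomposition it suffices to show that $p$ is
infinite when $\pi$ is factorial.

Suppose that $p$ is finite, possibly zero. Let $\mathcal J$ be the norm-closed
ideal of the factor generated by its finite projections. Put
\[
I_1=I\cap\pi^{-1}(\mathcal J),\qquad
b=(a^2-\tfrac14)_+-(t-\tfrac14)_+\in I,
\]
and note that $\pi((t-\frac14)_+)\in\mathcal J$. If $I_1=I$, then
$\pi((a^2-\frac14)_+)\in\mathcal J$. The range projection of $\pi(a')$ is then
finite, contrary to \eqref{eq:large}.

If $I_1\ne I$, then $(a^2-\frac14)_+$ acts on $I/I_1$ as multiplication by $b$,
and so $a'$ acts as $(b-\frac14)_+$. Since $I\subseteq\ol{Aa'A}$, the norm of
$b$ exceeds $\frac14$ in every non-zero quotient of $I/I_1$. By Zorn's lemma,
$I/I_1$ has a simple quotient. An irreducible representation of that quotient
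extends to a representation $\pi'$ of $A$ which vanishes on $L$ and maps $a'$
into the simple algebra $\pi'(I)$. So $\pi'(D)$ is simple, again contrary to
\eqref{eq:large}. This proves the claim.

It follows that $z\pi(t)z^*=1$ for some $z\in\pi(I)''$ with $\|z\|\le2$. By
Kaplansky's density theorem, $1$ is a weak limit of elements $\pi(ztz^*)$ with
$z\in I$ and $\|z\|\le2$. Every functional on $I/(I\cap L)$ is normal in some
such representation $\pi$. The Hahn--Banach theorem therefore puts $f$, modulo
$I\cap L$, in the norm-closed convex hull of the elements
$f^{1/2}ztz^*f^{1/2}$.
\end{proof}

\begin{prop}\label{prop:suff}
If $A$ satisfies {\rm(c)}, then it satisfies {\rm(P)}.
\end{prop}

\begin{proof}
Let $J$ be an essential ideal of $B$ and $x\in M(J)$ a self-adjoint contraction.
Fix $0<\eps<1$ and a non-zero ideal $I_0$ of $A$. Choose a positive
$a\in J\cap I_0$ of norm one, and let $I\subseteq J\cap I_0$ be given by
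Lemma~\ref{lem:convex}. Take an approximate unit $(e_m)$ for $I$ with $e_0=0$,
and put $f_j=e_j-e_{j-1}$. As $xe_{j+1}\in B$, there are essential ideals $L_j$
with $d_{L_j}(xe_{j+1})<\eps2^{-j}$.

We choose integers $m_1<m_2<\cdots$ and elements $z_{j,i}\in I$,
$1\le i\le n_j$, inductively. Given $m_j$, apply Lemma~\ref{lem:convex} to
$t=(1-e_{m_j})a^2(1-e_{m_j})$, $L_j$, $f_j$ and $\eps2^{-j}$. After multiplying
the resulting $z_{j,i}$ on the right by $e_m$ for some large $m$, we can choose
$m_{j+1}$ with $z_{j,i}e_{m_{j+1}}=z_{j,i}$. Put
\[
y_{j,i}=f_j^{1/2}z_{j,i}(1-e_{m_j}),\qquad
r_j=f_j-\frac1{n_j}\sum_iy_{j,i}a^2y_{j,i}^*.
\]
Then $\dist(r_j,I\cap L_j)<\eps2^{-j}$, $-4f_j\le r_j\le f_j$ and
$e_{j+1}r_j=r_j$. The choice of $L_j$ gives
\begin{equation}\label{eq:rem}
\dist(xr_j,I)\le6\eps2^{-j}.\tag{3.2}
\end{equation}

Give $\Omega_j=\{\pm1\}\times\{1,\dots,n_j\}$ the uniform measure. For
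$\omega=((\theta_j,i_j))_j$ let $y_\omega=\sum_j\theta_jy_{j,i_j}$. We have
$y_{j,i}y_{j',i'}^*=0$ for $j\ne j'$ and $y_{j,i}y_{j,i}^*\le4f_j$, so the
partial sums have norm at most $2$. Each $e_m$ annihilates $y_{j,i}$ on both
sides for large $j$. Thus $\omega\mapsto y_\omega\in M(I)$ is well defined and
strictly continuous. Since $u_\omega=y_\omega a\in J$, Lemma~\ref{lem:integral}
yields $xg\in B$ for $g=\int u_\omega u_\omega^*\,d\omega$. The signs are
independent, whence $R=c_I-g$ equals $\sum_jr_j$.

Put $R_n=\sum_{j>n}r_j$, so that $\|R_n\|\le4$ and $R_n\to0$ strictly. The series
\[
RxR=\sum_{j\ge1}(R_{j-1}xR_{j-1}-R_jxR_j)=\sum_{j\ge1}(R_{j-1}xr_j+r_jxR_j)
\]
converges $I$-strictly, and $d_I(RxR)\le48\eps$ by \eqref{eq:rem} and
Lemma~\ref{lem:sum}. Finally
\[
c_Ix=xg+(xg)^*R+RxR,
\]
and the first two terms belong to $B$. Hence $d_{I'}(x)<49\eps$ for some
non-zero ideal $I'\subseteq I$, and $x\in B$ by Lemma~\ref{lem:local}.
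\end{proof}

\section{Discontinuities}\label{sec:disc}

We turn to the construction of elements of $\Mloc B\setminus B$. They will be
assembled by means of the following observation.

\begin{lem}\label{lem:glue}
Let $A=\ol{AaA}$ with $a\in A_+$, and let $(e_m)$ be an approximate unit for
$A$. Let $(x_k)$ be a bounded sequence of mutually orthogonal self-adjoint
elements of $B$ such that each $e_m$ annihilates all but finitely many of them.
Suppose that
\[
d_L(x_kya)\le2^{-k}\|y\|
\]
for all essential ideals $L$ and all $y\in M(L)$. Then the $A$-strict sum
$x=\sum x_k$ lies in $\Mloc B$.
\end{lem}

\begin{proof}
For $y\in M(L)$, Lemma~\ref{lem:sum} gives
$d_L(\sum_{k>n}x_kya)\le2^{-n}\|y\|$, so $xya\in B$. Thus $xBa\subseteq B$ and
$xBa^2\subseteq Ba$. As $x$ is self-adjoint, it multiplies $\ol{BaB}$, which is
an essential ideal of $B$ since it contains $A$.
\end{proof}

We first treat the tracial obstruction, writing $\tau(b)$ for $\tau(\pi(b))$.
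Two classical results are needed. In an antiliminal $C^*$-algebra, every state
which vanishes on a primitive ideal is a weak$^*$ limit of pure states (Glimm;
see \cite[\S11.2]{dix}). A pure state $\sigma$ of $A$ which has norm one on a
hereditary subalgebra can be excised within it \cite[\S2]{AAP}: the subalgebra
contains positive contractions $p$ with $\sigma(p)=1$ for which
$\|pbp-\sigma(b)p^2\|$ is arbitrarily small for finitely many given $b$.

\begin{lem}\label{lem:trace}
Let $\pi$ be a factor representation of $A$ with essential kernel $P$, and let
$\tau$ be a faithful normal semifinite trace on $\pi(A)''$. Let $f$ be a positive
contraction in an antiliminal ideal $I$ with $0<\tau(f^2)<\infty$. There is a
positive $x\in M(P)$ of norm at most $2$, a $P$-strict limit of elements of
$\ol{fAf}$, such that $d_I(x)\ge\frac13$ and
\[
d_L(xya)\le2\bigl(\tau(a)/\tau(f^2)\bigr)^{1/2}\|y\|
\]
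for all essential ideals $L$, all $y\in M(L)$ and all positive contractions
$a\in A$.
\end{lem}

\begin{proof}
Put $D=\ol{fAf}$ and $\rho=\tau(f\,\cdot\,f)/\tau(f^2)$. Then $\rho$ is a state
of $D$ vanishing on the primitive ideal $D\cap P$. This ideal is essential in
$D$, so its pure states are dense among those of $D$. Hence $\rho$ is the limit
of a sequence of pure states $\sigma_j$ of $D$ having norm one on $D\cap P$.
Extend them to states of $N$. Since $\rho$ has norm one on $D$, the convergence
also holds on the unitisation $\tilde A$ and on $M(I)$.

Let $b_1=1,b_2,\dots$ be dense among the self-adjoint contractions of
$\tilde A$. By excision, and passing to a subsequence of $(\sigma_j)$, we choose
inductively positive contractions $p_j\in D\cap P$ with $\sigma_j(p_j)=1$ and
\[
\|p_jb_lp_j-\rho(b_l)p_j^2\|\le2^{-j},\qquad
\|p_ib_lp_j\|\le8^{-j}\qquad(l\le j,\ i<j).
\]
The second condition can be met because $\rho(b_lp_i^2b_l)=0$. We have
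$\sum_{i<j}\|p_ip_j\|\le\frac1{49}$, so every sum $X$ of finitely many distinct
$p_j$ satisfies $X^2\le X+\frac2{49}$ and $\|X\|\le2$. If only indices $j>n$
occur in $X$, expanding $Xb_lX$ and using density gives
\begin{equation}\label{eq:tail}
\|Xc\|^2\le2\rho(cc^*)+o(1)\qquad(n\to\infty)\tag{4.1}
\end{equation}
for each $c\in\tilde A$, uniformly in $X$. Taking $c\in P$, we see that
$x=\sum_jp_{2j}$ converges strictly in $M(P)$. Its tails $X_n$ also satisfy
\eqref{eq:tail}.

We have $\sigma_j(x)\ge1$ for even $j$ and $\sigma_j(x)\le\frac1{49}$ for odd
$j$, whereas $\sigma_j(\mu)$ converges for each $\mu\in M(I)$. Thus
$d_I(x)\ge\frac13$.

Let $w=ya$ with $y\in M(L)$ and $\|y\|\le1$. If $L\subseteq P$, then
$xw\in M(L)$. Otherwise $\pi$ is non-degenerate on $L$ and extends to $M(L)$, and
\[
\rho(ww^*)\le\tau(w^*w)/\tau(f^2)\le\tau(a)/\tau(f^2).
\]
For a positive contraction $e\in L$, \eqref{eq:tail} gives
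\[
\limsup_n\|X_nw\|\le\bigl(2\rho((1-e)^2)\bigr)^{1/2}
+\bigl(2\rho(eww^*e)\bigr)^{1/2}.
\]
Along an approximate unit of $L$ the right-hand side tends to
$(2\rho(ww^*))^{1/2}$. Since $(x-X_n)w\in M(L)$, the estimate follows.
\end{proof}

\begin{prop}\label{prop:trace}
Under hypothesis {\rm(i)} of Theorem~{\rm\ref{thm:fail}}, {\rm(P)} fails.
\end{prop}

\begin{proof}
We may assume that $A=\ol{AaA}$ and $\|a\|\le1$. Shrinking $I_0$, we may also
assume that it is antiliminal or has continuous trace \cite[\S6.2]{pedbook}.
Let $(I_k)$ be a test sequence for $I_0$ and $(e_m)$ an approximate unit for $A$.
Each $e_m$ is dominated by a finite sum of elements $c^*ac$, so there are
constants $C_m$ with $\tau(e_m)\le C_m\tau(a)$ for every trace $\tau$.

Start with $m_1=1$. Given $m_k$, choose $(\pi_k,\tau_k)$ as in (i) with
$\pi_k(I_k)\ne0$ and $\tau_k(1)>(C_{m_k+1}+4^{k+1})\tau_k(a)$. By normality there
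are $m'>m_k+1$ and a positive contraction $u\in I_k$ such that, with
$g=e_{m'}-e_{m_k+1}$, the element $f_k=(g^{1/2}ug^{1/2})^{1/2}\in I_k$ satisfies
\[
4^{k+1}\tau_k(a)<\tau_k(f_k^2)<\infty.
\]
Put $m_{k+1}=m'+1$ and $q_k=e_{m_{k+1}}-e_{m_k}$. Then $q_kf_l=\delta_{kl}f_l$
and $e_{m_k}f_k=0$.

Suppose that $I_0$ is antiliminal. Lemma~\ref{lem:trace}, applied to $\pi_k$,
$f_k$ and $I_k$, provides elements $x_k$ to which Lemma~\ref{lem:glue} applies.
Their sum $x\in\Mloc B$ satisfies $q_kx=x_k$, so $d_{I_k}(x)\ge\frac13$ for all
$k$. By Lemma~\ref{lem:local}, $x\notin B$.

If $I_0$ has continuous trace, we use central projections instead, as in
\cite{AFM} and \cite{AM5}. The space $U=\Prim(I_0)$ is locally compact and
metrizable. It has no isolated points, because $I_0$ is separated by
representations with essential kernel. Rescale $f_k$ to have norm one and let
$t_k\in U$ be a point where the norm is attained. Take disjoint open sets $V_k$
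and $V_k'$ which both have $t_k$ in their closure. Let $c_k$ be the support of
the ideal corresponding to $V_k$, and put $x=\sum c_kf_k$.

For $\mu\in M(I_k)$ let $\delta=\|c_kf_k-\mu\|$. The continuous function
$t\mapsto\|(f_k\mu f_k)(t)\|$ is at most $\delta$ on $V_k'$ and at least
$\|f_k(t)\|^3-\delta$ on $V_k$. Hence $\delta\ge\frac12$, and $x\notin B$ as
before.

Now let $b\in I_0$ and $y\in M(L)$ with $L$ essential. Every non-zero ideal of
$I_0$ contains a non-zero ideal $I$ on whose spectrum some
$\varphi\in C_0(\Prim(I_0\cap L))$ equals $1$. Then $y\varphi b\in A$, and since
$xA\subseteq B$ we get $c_Ixyb=c_Ix(y\varphi b)\in B$. By Lemma~\ref{lem:local},
$xyb\in B$. Thus $x=c_{I_0}x$ multiplies the essential ideal of $B$ generated by
$I_0\oplus I_0^\perp$, and $x\in\Mloc B$.
\end{proof}

The second obstruction requires a different building block, since there need not
be any traces. Fix an approximate unit $(e_m)$ for $A$ and call the differences
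$e_{m+1}-e_m$ {\it shells}.

\begin{lem}\label{lem:tree}
Let $P$ be an essential ideal such that $A/P$ is simple and non-elementary, let
$I\not\subseteq P$ be an ideal, and let $\eps>0$. Let $\mathcal G$ be an infinite
set of mutually orthogonal shells, none of which lies in $P$. There is a
self-adjoint contraction $x\in M(P)$, a $P$-strict limit of sums of elements of
$\ol{gAg'}$ with $g,g'\in\mathcal G$, such that
\begin{itemize}
\item[(1)] $d_I(x+x')\ge\frac12$ for every $x'\in N$ with $\mathcal Gx'=0$;
\item[(2)] $d_L(xya)\le\eps\|y\|\,\|a\|$ for all essential ideals $L$, all
$y\in M(L)$ and all $a\in A$.
\end{itemize}
\end{lem}

\begin{proof}
Consider the matrix with entries $|i-j|^{-1}$ for $0\le i\ne j\le K$ and zero
diagonal. Its norm tends to infinity with $K$. By Hilbert's inequality each of
its {\it corners}, that is, each rectangular block lying on one side of the
diagonal, has norm less than $4$. Let $h$ be this matrix divided by its norm,
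with $K$ so large that all corners of $h$ have norm at most $\eps/3$. The
distance from $h$ to the diagonal matrices is at least $\frac12$.

\smallskip\noindent{\it A tree of elements.}
Let $T$ be the tree of sequences of natural numbers of length at most $K$,
ordered by extension. A {\it subtree\/} will mean a non-empty finite subset
containing the predecessors of its members. Enumerate $T$ so that every node
follows its predecessors, and index $\mathcal G$ as $(g_t)_{t\in T}$. Let $b_0$
be strictly positive in $P$. We construct contractions $w_t\in\ol{g_tI}$ such
that, with
\[
z_t=w_t^*w_t,\qquad u_{tt}=w_t,\qquad u_{st}=w_sz_t^{1/2}\quad(s\prec t),
\]
the following hold:
\begin{itemize}
\item[($\alpha$)] $z_sz_t=z_t$ if $s\prec t$, and $z_sz_t=0$ if $s,t$ are
incomparable;
\item[($\beta$)] $z_t$ acts as a unit on a hereditary subalgebra
$D_t\subseteq I$ with $D_t\not\subseteq P$;
\item[($\gamma$)] $\sum_{s\preceq t}\|u_{st}^*b_0\|<\infty$, the sum being over
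all pairs.
\end{itemize}
At the root take any positive $\gamma_\emptyset\in I\setminus P$. Once $D_s$ is
known, its image in $A/P$ is infinite-dimensional. So we can assign mutually
orthogonal positive elements $\gamma_t\in D_s\setminus P$ to the immediate
successors $t$ of $s$.

To define $w_t$, choose $r_0\in A$ such that $g_tr_0\gamma_t$ has norm one modulo
$P$. Put $r=g_t(1-e')r_0\gamma_t$, where $e'$ belongs to an approximate unit of
$P$. By the choice of $e'$ we can make $\|r^*b_0\|$ and $\|rw_s^*b_0\|$,
$s\prec t$, as small as we like. Let $w_t=r\varphi(|r|)$, where
$\varphi(\lambda)=\min(2,1/\lambda)$, and let $D_t$ be generated by
$(|r|-\frac12)_+$. Then ($\alpha$) and ($\beta$) hold. So does ($\gamma$), since
$\|u_{tt}^*b_0\|\le2\|r^*b_0\|$ and $\|u_{st}^*b_0\|\le2\|rw_s^*b_0\|$.

\smallskip\noindent{\it Fields of matrices.}
A {\it field\/} $m$ assigns to each $t\in T$ a scalar matrix $m_t$, indexed by
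$\{s\mid s\preceq t\}$ and extended by zero to $T\times T$, such that
$\|m\|=\sup\|m_t\|<\infty$. Let $t^-$ be the immediate predecessor of $t$, with
$m_{t^-}=0$ at the root, and put
\[
\widehat m=\sum_{t\in T}\ \sum_{s,s'\preceq t}
(m_t-m_{t^-})_{ss'}\,u_{st}u_{s't}^*.
\]
If $w_s=v_sz_s^{1/2}$ is the polar decomposition in $A^{**}$, then
$u_{st}=v_sz_t^{1/2}$. The partial sum over a subtree $F$ is therefore
$V\bigl(\sum_{t\in F}(m_t-m_{t^-})\otimes z_t\bigr)V^*$, where $V=(v_s)_{s\in F}$
is a row contraction. By ($\alpha$), the value of the middle factor at a
character of $C^*(z_t\mid t\in F)$ is a convex combination of some $m_t$ and
$m_{t^-}$. So the partial sums have norm at most $\|m\|$. By ($\gamma$) the
series converges strictly in $M(P)$, and $\|\widehat m\|\le\|m\|$. Condition
($\gamma$) also yields:
\begin{itemize}
\item[($*$)] for $Y\in\ol{PN}$ and $\eta>0$ there is a subtree $F$ such that
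$\|\widehat mY\|\le\eta\|m\|$ for every field $m$ vanishing on $F$.
\end{itemize}
Given $m$ and a subtree $F$, let $m^F_t$ be the value of $m$ at the last node of
$F$ preceding or equal to $t$. Then $m-m^F$ vanishes on $F$, and $\widehat{m^F}$
is a finite sum, so it lies in $A$.

We regard $h$ as a field by letting $h_t$ be its upper left block of the
appropriate size, and we put $x=\widehat h$.

\smallskip\noindent{\it Proof of\/} (1).
Let $\mu\in M(I)$. As $\mu w_s$ and $w_s^*\mu$ lie in $A$, and each $e_m$
annihilates all but finitely many shells, we can choose a branch
$s_0\prec\dots\prec s_K$ for which all $\|w_{s_i}^*\mu w_{s_j}\|$ with $i\ne j$
are as small as we like. Take a positive $b\in D_{s_K}$ of norm one and a state
$\sigma$ of $N$ with $\sigma(b)=1$. The contraction
\[
N\to M_{K+1},\qquad Y\mapsto\bigl(\sigma(bw_{s_i}^*Yw_{s_j}b)\bigr)_{i,j}
\]
sends $c_I(x+x')$ to $h$, and it sends $\mu$ to a nearly diagonal matrix. This
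proves (1).

\smallskip\noindent{\it Proof of\/} (2).
Let $w=ya$ with $\|y\|,\|a\|\le1$. If $L\subseteq P$, then $xw\in M(L)$.
Otherwise $L+P=A$, the quotient map extends to $M(L)\to M(A/P)$, and the image
of $w$ lies in $A/P$. Write $w=b+w'$, where $b\in L$ is a contraction and $w'$
has image zero. Then $\|w'\|\le2$, $w'L+Lw'\subseteq P$, and
$Aw'\subseteq\ol{PN}$.

Given $n$, take a subtree $F$ such that $g_se_n=0$ for $s\notin F$. Only the
columns of $h$ indexed by $F$ contribute to $xe_n$. They form the sum of $h^F$
and a field of corners. Hence $\dist(xe_nb,L)\le\eps/3$, and letting $n\to\infty$
gives $\dist(xb,L)\le\eps/3$.

It remains to deal with $xw'$. If a field $m$ is supported in the single column
$s$, then $\widehat mw'=\widehat m(e_nw')$, where $e_ng_s=g_s$, and
$e_nw'\in\ol{PN}$. Applying ($*$) to $m-m^F$ shows that $\widehat mw'\in M(L)$.
Fix positive numbers $\eta_s$ with sum $\eta$. By ($*$) again there are subtrees
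$F_s\ni s$, increasing along the enumeration of $T$, such that
$\|\widehat mw'\|\le\eta_s\|m\|$ whenever $m$ is supported in column $s$ and
vanishes on $F_s$.

Call $s\preceq t$ {\it old\/} at $t$ if $t\notin F_s$, and {\it young\/}
otherwise. The nodes old at $t$ form an initial segment of the branch to $t$.
Write $h=h'+h''+h'''$, where $h'_t$ consists of the old columns of $h_t$, $h_t''$
of the entries in old rows and young columns, and $h_t'''$ of the entries in
young rows and young columns.

Column $s$ of $h'$ vanishes on $F_s$. On $P$, $\widehat{h'}$ acts as the sum of
its columns, by ($*$). As $w'L\subseteq P$, we obtain
$\|\widehat{h'}w'\|\le\eta$. Each $h_t''$ is a corner, so
$\|\widehat{h''}w'\|\le2\eps/3$.

Finally, the non-zero entries in row $s$ of $h'''$ lie in columns belonging to
$F_s$. Only finitely many rows contribute to $e_n\widehat{h'''}$, hence only
finitely many columns do, and $e_n\widehat{h'''}w'\in M(L)$. This gives
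$L\widehat{h'''}w'\subseteq L$. We also have
$\widehat{h'''}w'L\subseteq\widehat{h'''}(P\cap L)\subseteq L$. Thus
$\widehat{h'''}w'\in M(L)$.

Altogether $d_L(xw)\le\eps+\eta$, and $\eta$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:fail}}]
Case (i) is Proposition~\ref{prop:trace}. In case (ii) we may assume that
$A=I_0$. Let $I_1$ be the intersection of the essential maximal ideals whose
quotient is non-unital and non-elementary.

If $I_1\ne0$, it is separated by irreducible representations with essential
kernel and image $\K$. Take $b\in(I_1)_+$ of norm one and put
$a=(b-\frac12)_+$. Then $a$ has finite rank in all these representations, so
(i) holds for $a$ and the ideal it generates.

Suppose that $I_1=0$. Let $(I_k)$ be a test sequence for $A$ and $a$ a strictly
positive contraction. Choose essential maximal ideals $P_k\not\supseteq I_k$
with non-unital, non-elementary quotients. Infinitely many shells lie outside
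$P_k$, since $A/P_k$ has no unit. We can therefore choose disjoint infinite sets
$\mathcal G_k$ of shells outside $P_k$ such that all the chosen shells are
mutually orthogonal. Let $x_k$ be given by Lemma~\ref{lem:tree} for $P_k$,
$I_k$, $2^{-k}$ and $\mathcal G_k$. By Lemma~\ref{lem:glue}, $x=\sum x_k$ lies
in $\Mloc B$. Since $\mathcal G_k(x-x_k)=0$, we have $d_{I_k}(x)\ge\frac12$ for
every $k$, and $x\notin B$.
\end{proof}

All the ingredients of the main theorem are now at hand.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Let $D_1$ be a hereditary subalgebra of $D$. A thin ideal of $D$ either contains
$D_1$ or meets it in a thin ideal. So residual thinness passes to non-zero
hereditary subalgebras. If $A'$ is Morita equivalent to $A$, each non-zero
hereditary subalgebra of $A'$ contains one which is non-zero and isomorphic to a
hereditary subalgebra of $A$: compare $\xi^*\xi$ and $\xi\xi^*$ in the linking
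algebra. Thus (c) is Morita invariant, and it implies (b) by
Proposition~\ref{prop:suff}. Clearly (b) implies (a).

Suppose that $D\subseteq A$ is hereditary and residually thin. By Brown's
theorem \cite{brown1}, $D\otimes\K$ is isomorphic to an ideal of $A\otimes\K$,
so it suffices to show that $D\otimes\K$ fails (P). Let $D_1$ be the intersection
of the essential maximal ideals of $D$. If $D_1=0$, then $D\otimes\K$ satisfies
hypothesis (ii) of Theorem~\ref{thm:fail}. Otherwise $D_1$ is separated by finite
factor representations of $D$ with essential kernel. Take $d$ strictly positive
in $D_1$ and $a=d\otimes e_{11}$. The amplifications of these representations
have $\tau(a)<\infty=\tau(1)$, so (i) holds with $I_0=D_1\otimes\K$.
\end{proof}

\section{Applications}\label{sec:appl}

We begin with the two remaining statements from the Introduction.

\begin{proof}[Proof of Theorem~{\rm\ref{thm:closed}}]
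The non-isolated closed points are exactly the essential maximal ideals. If those
with non-unital quotient are dense in a non-empty open set, the corresponding
ideal satisfies hypothesis (ii) of Theorem~\ref{thm:fail}.

Conversely, suppose that they form a nowhere dense set $E$. Let $x\in M(J)$ with
$J$ essential in $B$. Every non-zero ideal of $A$ contains a non-zero ideal
$I_0\subseteq J$ whose spectrum misses $E$. By Lemma~\ref{lem:local} it is enough
to find a non-zero ideal $I\subseteq I_0$ with $c_Ix\in B$. If $\Prim(I_0)$
contains an isolated closed point, the corresponding simple ideal $I$ will do,
as simple algebras satisfy (P).

Otherwise $I_0/t$ is unital for a comeagre set of $t\in\Prim(I_0)$. Each such
$t$ contains $(\frac12-d)_+I_0$ for some $d$ in a fixed countable dense subset of
$(I_0)_+$. By Baire's theorem there are such a $d$ and a non-zero ideal
$I\subseteq I_0$ with $(\frac12-d)_+I=0$. Then $c_Id\ge\frac12c_I$, so $c_I\in J$
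and $c_Ix\in B$.
\end{proof}

\begin{proof}[Proof of Corollary~{\rm\ref{cor:inj}}]
If $A$ has an essential ideal of the stated form, then $B$ is a product of copies
of $B(\ell^2)$ and matrix algebras over commutative $AW^*$-algebras
\cite[3.1.5]{AM2}. It is therefore injective and equal to $N$. Injective
$C^*$-algebras are $AW^*$-algebras, so it remains to consider the case that $B$
is an $AW^*$-algebra. Then (P) holds.

Suppose that $A$ has a non-zero antiliminal ideal $I_0$, with test sequence
$(I_k)$. Put $H_0=I_0$. Given a hereditary subalgebra $H_{k-1}$ meeting every
non-zero ideal of $I_0$, choose $0\ne v\in H_{k-1}\cap I_k$ with $v^2=0$. Let
$D_k$ be the hereditary subalgebra generated by $v^*v$, and let $H_k$ be the
two-sided annihilator of $v^*v$ in $H_{k-1}$. As $vv^*\in H_k$, an ideal missing
$H_k$ annihilates $v$ and so misses $H_{k-1}$. Hence the induction continues, and
the $D_k\subseteq I_k$ are mutually orthogonal.

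In $D_k$ choose a positive contraction $d_k$ and mutually orthogonal positive
norm-one elements $p_{k,j}$ with $d_kp_{k,j}=p_{k,j}$. Take states $\sigma_{k,j}$
of $N$ with $\sigma_{k,j}(p_{k,j})=1$. After passing to a subsequence in $j$,
they converge on $A$, and hence on $M(I_k)$ because $\sigma_{k,j}(d_k)=1$. The
$AW^*$-algebra $B$ contains a projection $q$ which acts as a unit on all
$p_{k,j}$ with $j$ even and annihilates those with $j$ odd. Then
$d_{I_k}(q)\ge\frac12$ for all $k$, contradicting Lemma~\ref{lem:local}.

Consequently each non-zero ideal of $A$ contains a non-zero ideal of continuous
trace. By Theorem~\ref{thm:closed}, the spectrum of the latter has an isolated
point or a non-empty open subset of finite-dimensional representations. By
Baire's theorem and the local triviality of homogeneous algebras, it contains an
ideal of the form $\K$ or $C_0(U,M_n)$. A maximal orthogonal family of such
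ideals has essential sum.
\end{proof}

If no hereditary subalgebra of $A$ has a tracial state, Theorem~\ref{thm:main}
becomes purely topological. In this case $A\otimes\K$ fails (P) exactly when
some non-empty open set $U\subseteq\Prim(A)$ has a dense subset of points which
are closed in $U$ and not isolated. At the other extreme we have the following
unital example.

\begin{cor}\label{cor:free}
The full group $C^*$-algebra $A=C^*(F_2)$ fails {\rm(P)}.
\end{cor}

\begin{proof}
By \cite{choi}, $A$ is primitive and residually finite-dimensional. In
particular its finite-dimensional representations have essential kernel. Let $a$
be a non-zero positive element in the kernel of the trivial character $\chi$.
Given $0\ne b\in\ol{AaA}$ and $\eps>0$, take a finite-dimensional representation
which does not vanish at $b$. Add so many copies of $\chi$ that the normalised
trace of $a$ is less than $\eps$. Both properties survive a small perturbation of
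the two generating unitaries, and irreducible pairs are dense in
$U(n)\times U(n)$. Thus Theorem~\ref{thm:fail}(i) applies.
\end{proof}

Finally we return to the prime $AF$-algebras $A$ of \cite{AM3}. Their extremal
tracial states $\tau_t$ are indexed by the points of a compact space with a
non-isolated base point $t_0$. There is a projection $p_0$ with
$\tau_t(p_0)\to0$ as $t\to t_0$. For $t\ne t_0$ the kernel of $\tau_t$ is
non-zero, hence essential, and $\tau_t$ is non-zero on any given non-zero ideal
once $t\ne t_0$ is close to $t_0$. Theorem~\ref{thm:fail}(i), with $a=p_0$, shows
that these algebras fail (P), as asserted in \cite[Theorem~1.1]{AM3}.

\begin{rema}
The proof of that theorem in the arXiv version of \cite{AM3} has a gap. Let
$I_0=\ol{Ap_0A}$. Proposition~3.3 there concerns a series $\sum h_n''$ of
non-zero orthogonal projections which converges strictly in $M(I_0)$. It asserts
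that the series also converges strictly with respect to $\ol{Bp_0B}$.

Take a non-zero ideal $L\subseteq I_0$ with $p_0\notin L$, and write
$p_0=\sum q_n$ strictly in $M(L)$ with non-zero projections $q_n\in L$. Since $A$
is prime, there are non-zero partial isometries $v_n\in h_n''Aq_n$. Then
$y=\sum v_n\in M(L)$ and $\|h_n''yp_0\|=1$ for all $n$, so the assertion fails.
The difficulty arises in the proof of \cite[Lemma~3.4]{AM3}, where a homomorphism
of $AF$-algebras inducing an isomorphism of the invariants is taken to be
surjective. Lemma~\ref{lem:glue} avoids it by requiring only $d_L(x_kya)$, and
not $\|x_kya\|$, to be small.
\end{rema}

\end{document}
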